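# A Devil's Staircase with a Jump at Every Rational in Nonlinear Transportation Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of a transportation network in which every node with a shortage pays a fixed penalty. For uniform capacities on random regular graphs, we prove that the fraction of satisfied nodes jumps at every rational value of the ratio of shortage to transportation cost, within an explicit interval. For each connectivity $c\ge3$ this interval contains the whole double-sat regime. For large $c$ it covers all but a fraction $O(\ln c/c)$ of the partially satisfied phase. The apparent plateaus in this range therefore contain infinitely many first-order transitions. No assumption about replica symmetry breaking is needed.

---

Currents in a network with quadratic transportation costs obey linear equations and respond smoothly to the demands [1]. This changes when a node pays a fixed penalty for any shortage, however small. The network must then choose which nodes to abandon, and neighboring nodes compete for the resources that the abandoned ones supply.

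Yeung and Wong [2] introduced such a model on random regular graphs. In simulations with 100 nodes, they saw the fraction of satisfied nodes change in steps resembling a Devil's staircase. They identified the first step, the *single-sat* regime, with vertex cover. In the next, *double-sat*, regime they predicted a sequence of thresholds with one accumulation point, two of which were visible. They later recast the model as a source location problem and solved its cavity equations at commensurate points of the double-sat regime [3]. Huang, Raymond and Wong computed the single-sat entropy [4]. These studies rest on simulations and replica ansätze. To our knowledge, no jump beyond the first onset of satisfied nodes has been proved.

In disordered systems, cascades of transitions come from finite clusters that the disorder isolates, as Bruinsma and Aeppli found for the random field Ising model [5]. Similarly, finite trees give sparse random graphs a dense set of spectral atoms, which Salez determined by doing arithmetic with rooted trees [6]. With uniform capacities on a regular graph, there is no disorder to isolate anything. The clusters must be isolated by the ground state itself, which is believed to be glassy.

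In this paper we show that the staircase nevertheless exists, and that its jumps are dense. We first construct, for each rational value of the parameter, a finite tree with a transition there. We then show that any such tree can be grafted into a ground state of the random graph. The grafting draws on the comparison of system sizes in the cavity method [7] and on the device of pinning a few variables [8].

The network $G$ is a uniformly random simple $c$-regular graph on the nodes $1,\dots,N$, with $c\ge3$ fixed and $cN$ even. Each node has capacity $\Lambda<0$. The current from $j$ to $i$ is $y_{ij}=-y_{ji}$, and node $i$ is *satisfied* if $\xi_i=\Lambda+\sum_jy_{ij}\ge0$. The cost is

$$E=\frac{u^2}{2}\,\#\{i:\xi_i<0\}+\sum_{(ij)}\frac{y_{ij}^2}{2},\tag{1}$$

and the control parameter is $\theta=u^2/\Lambda^2$. We write w.h.p. for "with probability tending to 1 as $N\to\infty$", and $\langle\cdot\rangle$ for the average over $G$.

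The single-sat regime is $1/c<\theta<\theta_1$ and the double-sat regime is $\theta_1\le\theta\le\theta_2$, where

$$\theta_1=\frac{c+1}{c(c-1)},\qquad \theta_2=\frac{(c+2)^2}{c(c^2-2)}.$$

Let $\alpha_c$ be the root in $(0,1/2)$ of the concave function

$$\varphi_c(\alpha)=-\alpha\ln\alpha+(c-1)(1-\alpha)\ln(1-\alpha)-\tfrac c2(1-2\alpha)\ln(1-2\alpha).$$

Bollobás [9] proved that w.h.p. every independent set of $G$ has at most $(\alpha_c+o(1))N$ nodes. For large $c$, $\alpha_c\sim2\ln c/c$. We define

$$\psi(h)=\frac{(c+1)h^2}{1+h},\qquad \theta_*=\psi\Big(\min\Big\{\frac13,\frac{1-\alpha_c}{c\alpha_c}\Big\}\Big),\qquad I_c=[\theta_1,\theta_2]\cup[\theta_1,\theta_*).$$

Our main result is the following.

> **Theorem.** Let $\theta_0=p/q$ be any rational number in $I_c$. There is $\kappa>0$ such that, whenever $\epsilon_N\to0$ and $\epsilon_N\sqrt N\to\infty$, w.h.p. every ground state at $\theta_0+\epsilon_N$ has at least $\kappa N$ more satisfied nodes than every ground state at $\theta_0-\epsilon_N$. On each compact subset of $I_c$ one can take $\kappa=e^{-Cq}$, with $C$ a constant.

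The number of satisfied nodes is nondecreasing in $\theta$, so the theorem excludes any plateau in $I_c$. It also shows that every subsequential limit of the energy per node has a kink at each rational in the interior of $I_c$.

For $c=3$, the interval is $-\sqrt{3/2}\le\Lambda/u\le-\sqrt{21/25}$. For large $c$ we have $\theta_*\sim c/(4\ln^2c)$, so the staircase runs from the end of the single-sat regime to $\Lambda/u=-(2+o(1))\ln c/\sqrt c$. The whole partially satisfied phase is $-\sqrt c<\Lambda/u<0$.

We begin by eliminating the currents. Let $H$ be any graph of maximum degree at most $c$, let $S$ be a set of its nodes, and let $A_S$ be the connectivity matrix restricted to $S$. Define

$$g=(c-A_S)^{-1},\quad h_v=\sum_{w\in S}g_{vw},\quad \tau(S)=\sum_{v\in S}h_v,\quad F_H(S)=\tau(S)-\theta|S|.$$

We set $\tau=\infty$ if $S$ contains a $c$-regular component. We write $\mathcal E(H)=\min_SF_H(S)$ and call the minimizers ground states of $H$. A node of degree less than $c$ thus behaves as if its missing links led to unsatisfied nodes.

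On $G$, extend $h$ by zero outside $S$. The currents $y_{ij}=|\Lambda|(h_i-h_j)$ satisfy all nodes of $S$ at transportation cost $\Lambda^2\tau/2$. No currents do better, since any that satisfy $S$ obey

$$|\Lambda|\tau\le\sum_{(ij)}y_{ij}(h_i-h_j)\le\Big(\tau\sum_{(ij)}y_{ij}^2\Big)^{1/2}.$$

Hence the minimum of Eq. (1) is $\frac{\Lambda^2}{2}[\theta N+\mathcal E(G)]$, and the optimal satisfied sets are the minimizers of $F_G$.

Expanding $g$ in powers of $A_S$ shows that each walk of $l$ steps inside $S$ contributes $c^{-l-1}$ to $\tau$. Therefore $F$ is additive over the clusters of $S$, and deleting links cannot increase it. Removing a node from $S$ increases it by at most $\theta$. It is also supermodular, as is known for such hitting-time sums [10]:

$$F(S\cup S')+F(S\cap S')\ge F(S)+F(S').\tag{2}$$

The *marginal cost* $m_v(S)=\tau(S)-\tau(S-v)$ is the weight of the walks through $v$, so it increases with $S$.

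Removing $v$ changes the Green's function by

$$g_{xy}\to g_{xy}-g_{xv}g_{vy}/g_{vv},\tag{3}$$

which gives $m_v=h_v^2/g_{vv}$. In a simple graph, $cg_{vv}=1+\sum_{w\sim v}g_{vw}\le1+h_v-g_{vv}$. Thus

$$g_{vv}\le\frac{1+h_v}{c+1},\qquad m_v\ge\psi(h_v).\tag{4}$$

A new satisfied leaf $\ell$ attached to $x\in S$ has marginal cost

$$m_\ell=\frac{(1+h_x)^2}{c-g_{xx}},\tag{5}$$

with $h$ and $g$ evaluated before the attachment. Direct evaluation shows that $\theta_1$ is the marginal cost of a node in a pair, and $\theta_2$ that of the middle node in a path of three.

We now turn to finite trees, always of maximum degree at most $c$. Call $\theta_0$ a *threshold* of a tree $T$ if $T$ has ground states of two different sizes at $\theta_0$. Otherwise $\mathcal E(T)$ is affine near $\theta_0$. The first step of the proof is this statement.

> **(I)** Every rational $\theta_0=p/q$ in $[\theta_1,\theta_2]\cup[\theta_1,(c+1)/12)$ is a threshold of a tree with $O(q)$ nodes, uniformly on compact subsets of this range.

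The range contains $I_c$, since $\psi(1/3)=(c+1)/12$. A single link has the threshold $\theta_1$, so we assume $\theta_0>\theta_1$.

For a tree $P$, the quantities $h$, $g$ and $m_w(P)$ will refer to the set of all its nodes. If every $m_w(P)\le\theta$, then satisfying all nodes is optimal in $P$ and in each of its subgraphs. For a tree $R$ with root $r$, let $R^{+j}$ be $R$ with $j$ extra leaves at the root, and let

$$\Delta(R)=\mathcal E(R-r)-\mathcal E(R)\ge0$$

be the cost of forcing the root to be unsatisfied.

We first show that a leaf raises the marginal cost of a node most when it is attached to that node. Let $R$ have maximum degree at most $c-2$. Then $ch_{\max}\le1+(c-2)h_{\max}$, so $h\le1/2$. By Eq. (4), the diagonal entries of $g$ are at most $3/8$. The same bounds hold in subgraphs of $R$.

Let $D_x$ be the increase of $m_w$ when a leaf is attached at $x$. It equals the marginal cost of the leaf with $w$ present, minus that with $w$ absent. By Eq. (5),

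$$D_w=\frac{(1+h_w)^2}{c-g_{ww}}-\frac1c\ge\frac{2h_w}{c}+\frac{g_{ww}}{c^2}.$$

For $x\ne w$, put $\sigma=g_{xw}/g_{ww}$. This is the $(x,x')$ entry of the Green's function of $R-w$, where $x'$ is the neighbor of $w$ on the path to $x$. Positive definiteness gives $\sigma\le3/8$. By Eqs. (3) and (5),

$$\begin{aligned}D_x&=\frac{(1+h_x)^2}{c-g_{xx}}-\frac{(1+h_x-\sigma h_w)^2}{c-g_{xx}+\sigma^2g_{ww}}\\&\le\frac{2\sigma h_w(1+h_x)}{c-g_{xx}}+\frac{\sigma^2g_{ww}(1+h_x)^2}{(c-g_{xx})^2}\le\frac97\frac{h_w}{c}+\frac{81}{196}\frac{g_{ww}}{c^2}\le D_w,\end{aligned}\tag{6}$$

where we used $c-g_{xx}\ge7c/8$.

Next we select a seed tree. Let $\mu_n$ be the maximum of $m_v(Q^{+2})$ over trees $Q$ with root $v$, at most $n$ nodes, and maximum degree at most $c-3$. Then $\mu_1=\theta_2$, and we put $\mu_0=\theta_1$.

Suppose two leaves are attached at any nodes of such a tree. Then every marginal cost in the resulting tree is at most $\mu_n$. For an original node $w$, this follows by moving both leaves to $w$ and applying Eq. (6) twice. For an added leaf, it follows because every walk of positive length through a leaf also visits its neighbor.

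There is a least $n\ge1$ with $\mu_n\ge\theta_0$. If $\theta_0\le\theta_2$, it is $n=1$. Otherwise $\theta_0<(c+1)/12$, which forces $c\ge5$. At the center of a large ball in the $(c-3)$-regular tree, $h$ tends to $\sum_l(c-3)^l/c^{l+1}=1/3$. Equation (4) then gives $\sup_n\mu_n\ge(c+1)/12$.

Fix a tree $Q$, with root $v$, attaining $\mu_n$. Put $P=Q^{+2}$ and take $\mu_{n-1}<\theta\le\mu_n$. Deleting any leaf of $P$ leaves a tree whose marginal costs are at most $\mu_{n-1}$. Indeed, for $n=1$ this tree is a single link. For $n\ge2$ it is $Q$ minus a leaf, with two leaves attached. Hence satisfying all nodes is optimal in every proper subtree of $P$, and for each node $w$,

$$\mathcal E(P-w)=F(\text{all of }P)+\theta-m_w(P).$$

This is smallest at $w=v$, where it is at most $F(\text{all of }P)$. Thus $\mathcal E(P)=\mathcal E(P-v)$, and

$$\Delta(Q^{+2})=0,\qquad\Delta(Q^{+1})=b,\qquad\Delta(Q)=b+d,\tag{7}$$

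where

$$b=\theta-m_v(Q^{+1})>0,\qquad d=m_v(Q^{+1})-m_v(Q)>0.$$

Note that $d$ is a rational constant, while $b$ has slope 1 in $\theta$. If $\theta_0=\mu_n$, both $P$ and $P-v$ are optimal satisfied sets, and $\theta_0$ is a threshold of $P$. We therefore assume $\mu_{n-1}<\theta_0<\mu_n$.

We will need the inequality

$$b\le2d.\tag{8}$$

Clearly $b\le d':=m_v(Q^{+2})-m_v(Q^{+1})$. Evaluate $h_v$ and $g_{vv}$ in $Q$, and put $z=g_{vv}/c\le1/8$. Equation (5) gives $1+cd=(1+h_v)^2/(1-z)$. Attaching a leaf at $v$ divides both $g_{vv}$ and $1+h_v$ by $1-z$, so $1+cd'=(1+cd)/(1-2z)$. Hence $d'\le2d$ is equivalent to $2z\le cd(1-4z)$. This holds because $cd\ge2h_v\ge2g_{vv}\ge6z$.

The cavity recursion becomes scalar on a special class of trees. Call a rooted tree $R$ *saturated* if its root $r$ has degree at most $c-1$ and $\Delta(R^{+1})=0$. Link the root of a saturated $R$ to the root $w$ of another tree $H$, and call the result $H+R$, rooted at $w$. We claim that

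$$\Delta(H+R)=\max\{0,\ \Delta(H)-\Delta(R)\}.\tag{9}$$

This extends the single-sat recursion of Refs. [2–4].

To prove it, fix a set $S$ in $H$ and minimize over the set $S'$ in $R$. If $w\notin S$, the minimum is $F(S)+\mathcal E(R)$. If $w\in S$, Eq. (2) and saturation give

$$\begin{aligned}F(S\cup S')&\ge F(S)+F(\{w\}\cup S')-F(\{w\})\\&\ge F(S)+\mathcal E(R^{+1})-F(\{w\})=F(S)+\mathcal E(R-r).\end{aligned}$$

Equality is attained by a ground state of $R-r$. So attaching $R$ adds a constant, plus a cost $\Delta(R)$ for satisfying $w$. This proves Eq. (9).

Now suppose that $\theta_0$ is not a threshold of any tree with at most $C'q$ nodes, where $C'$ is large enough to accommodate the trees built below. Each $\Delta$ is then affine and nonnegative near $\theta_0$. If it vanishes at $\theta_0$, it vanishes nearby, so saturation at $\theta_0$ persists nearby.

Call an affine function of $\theta$ *available* if it is zero, or equals $\Delta(R)$ near $\theta_0$ for a saturated $R$. Zero corresponds to attaching nothing. Equations (7) and (9) give the following rules for available $x$ and $x'$, with all inequalities evaluated at $\theta_0$.

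- (a) If $x\le b$, then $b-x$ is available. Attach the tree for $x$ to $Q^{+1}$. The result is saturated because $\Delta(Q^{+2})=0$.
- (b) If $b\le x+x'\le b+d$, then $b+d-x-x'$ is available. Attach both trees to $Q$. The result is saturated because $b-x-x'\le0$.
- (c) If $x\le d$, then $d-x$ is available. This is (b) with $x'=b$, which is available by (a).

The new root has degree at most $c-1$ in each case. The maximum in Eq. (9) can be dropped, because the result is affine near $\theta_0$ and the second argument is nonnegative at $\theta_0$.

These rules perform addition of $b$ modulo $d$. Let $x$ be available with $0\le x<d$. By (c), $d-x$ is available, and there are three cases.

- If $x+b<d$, rule (b) applied to $d-x$ and $0$ gives $x+b$.
- If $d\le x+b<2d$, rule (a) applied to $d-x$ gives $x+b-d$.
- If $x+b\ge2d$, rule (a) again gives $x_1=x+b-d$, and now $d\le x_1<b\le2d$ by Eq. (8). Since $d$ is available by (c), so is $b-d$ by (a). Rule (b) applied to $x_1$ and $b-d$ gives $2d-x_1$. Rule (c) then gives $x_1-d=x+b-2d$.

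In each case the result lies in $[0,d)$ at $\theta_0$. Starting from zero, after $j$ additions we have an available function $jb-k_jd$, with $k_j$ an integer, whose value at $\theta_0$ is in $[0,d)$.

Take $j$ to be the denominator of the rational number $b(\theta_0)/d$. The function then vanishes at $\theta_0$ and has slope $j\ne0$, which contradicts $\Delta\ge0$. On a compact range only finitely many seeds occur. So $j=O(q)$, and each addition uses a bounded number of nodes. This proves (I).

For example, when $c=3$ the seed is a single node, with $b=\theta-2/3$ and $d=1/3$. The thresholds predicted in Ref. [2] are those with $b/d=1,\frac12,\frac13,\dots$. The chain

$$b,\quad d-b,\quad 2b-d,\quad 2d-2b,\quad 3b-2d$$

yields one outside that list, at $\theta=8/9$. It builds a tree of 12 nodes in which seven isolated satisfied nodes tie with five pairs.

The second step finds places in the random graph where a tree can be grafted. Order the node sets by $\sum_{i\in S}2^i$, and call the least minimizer in this order the *first* one. Call a link *empty* if both its ends are unsatisfied.

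> **(II)** For $\theta\in I_c$ there is $\eta>0$, uniform on compact subsets of $I_c$, such that w.h.p. the first ground state of $G$ has at least $\eta N$ empty links.

Let $S$ be the first ground state, and let $\rho N$ be the number of unsatisfied nodes. No proper subset of $S$ is optimal, so $m_v(S)<\theta$ for all $v\in S$. Deleting one end of each empty link from the unsatisfied set leaves an independent set. By Bollobás's bound, it therefore suffices to keep $\rho$ bounded away from $\alpha_c$ from above.

Suppose $\theta<\theta_*$. Summing the equations $(c-A_S)h=\mathbf 1$ gives $|S|\le c\rho N\,h_{\max}$, since at most $c\rho N$ links leave $S$. By Eq. (4),

$$\psi\Big(\frac{1-\rho}{c\rho}\Big)\le\theta<\psi\Big(\frac{1-\alpha_c}{c\alpha_c}\Big).$$

As $\psi$ is increasing, this gives the required margin.

Suppose instead that $\theta\le\theta_2$. Then no satisfied node has two satisfied neighbors, so $c\rho\ge(c-1)(1-\rho)$. For $c\ge4$ this gives $\rho\ge3/7$. We have

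$$7\varphi_4(3/7)=\ln\frac{2^{24}}{3^3\,7^7}<0.$$

Since $\varphi_c(3/7)$ is affine in $c$ and positive at $c=0$, it is negative for all $c\ge4$. Thus $\alpha_c<3/7$.

For $c=3$ we count directly in the pairing model, where the $cN$ half-links are matched uniformly. Conditioning this model on simplicity, an event with probability bounded away from zero, gives $G$ [11]. Consider sets with $n_1N$ isolated nodes, $n_2N$ paired nodes and $\zeta N$ empty links, so that $3\rho=3n_1+2n_2+2\zeta$. Their expected number is

$$\frac{N!\;3^{n_2N}(n_2N-1)!!}{(\rho N)!\,(n_1N)!\,(n_2N)!}\;\frac{(3\rho N)!}{(2\zeta N)!}\;\frac{(2\zeta N-1)!!}{(3N-1)!!}=e^{Ns+O(\ln N)},$$

where $s$ is continuous on the compact set of allowed parameters. At $\zeta=0$ we have $2/5\le\rho\le1/2$ and

$$s=2\rho\ln\rho-\tfrac32(1-2\rho)\ln(1-2\rho)-(5\rho-2)\ln(5\rho-2).$$

This is concave, because $s''=2/\rho-6/(1-2\rho)-25/(5\rho-2)<0$. At $\rho=0.44$ one finds $s<-0.018$ and $s'=\ln1.04544\in(0,0.05)$. The tangent there gives $s<-0.015$ on the whole interval. By continuity, $s<-0.01$ whenever $\zeta\le\eta$, for some $\eta>0$. A union bound over the polynomially many parameter values completes the proof of (II).

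The third step transfers thresholds from trees to the random graph.

> **(III)** Let $\theta_0$ be a threshold of a tree $T$ with $t$ nodes, and suppose that the conclusion of (II) holds at $\theta_0$. Then the jump stated in the theorem occurs at $\theta_0$ with $\kappa=e^{-Ct}$, where $C$ depends only on $c$ and $\eta$.

The difficulty is that cutting links to insert $T$ can rearrange the entire ground state. We prevent this by inserting two copies of $T$ and pinning the surroundings of the second. Below, $C$ may change from line to line, and energies are taken at $\theta_0$ unless indicated.

The tree has $k=(c-2)t+2$ missing links. List their ends as $z_1,\dots,z_k$, repeating each node $z$ exactly $c-\deg z$ times. An *embedding* is an injective map of $T$ into $G$ that preserves links.

For an embedding $\phi'$, let $S(G,\phi')$ be the first minimizer of $F_G$ among the sets that avoid $\phi'(T)$ and all its neighbors. At most $t+k$ nodes are excluded, so

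$$F_G\big(S(G,\phi')\big)\le\mathcal E(G)+\theta_0(t+k).\tag{10}$$

Call an embedding $\phi$ *sealed* in a set $S$ if three conditions hold:

- $\phi(T)$ is an induced copy of $T$;
- none of its outside neighbors is in $S$;
- $S$ restricts to a ground state of $T$ on it.

Let $X(G,\phi')$ be the number of embeddings sealed in $S(G,\phi')$. We bound its sum over $G$ and $\phi'$ by constructing many triples $(G,\phi,\phi')$.

Choose injections $\phi,\phi'$ of the nodes of $T$ into $\{1,\dots,N\}$, with disjoint images. On the other $N-2t$ labels, choose a simple $c$-regular graph $G_0$ whose first ground state $S_0$ has at least $\eta(N-2t)$ empty links. Choose an ordered list of $k$ disjoint, oriented empty links $(i_a,i'_a)$, and delete them. Insert the two copies of $T$, joining $i_a$ to $\phi(z_a)$ and $i'_a$ to $\phi'(z_a)$. The result is a simple $c$-regular graph $G$.

We claim that $\phi$ is sealed in $S(G,\phi')$. Any admissible set has the form $S_1\cup\phi(S_2)$, where $S_1$ lies in $G_0$ and avoids every $i'_a$. None of the deleted links lies inside $S_1$, so $S_1$ has the same energy in $G$ as in $G_0$. Since links between $S_1$ and $\phi(S_2)$ can only raise the energy,

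$$F_G\big(S_1\cup\phi(S_2)\big)\ge F_{G_0}(S_1)+F_T(S_2)\ge\mathcal E(G_0)+\mathcal E(T).\tag{11}$$

Equality holds for $S_1=S_0$ and any ground state $S_2$ of $T$, because $S_0$ avoids all the $i_a$ and $i'_a$. Hence in every minimizer, $S_1$ and $S_2$ are ground states of $G_0$ and $T$. Replacing $S_1$ by $S_0$ gives another minimizer, so the first one has $S_1=S_0$. This proves the claim.

Let $M_N$ be the number of labelled simple $c$-regular graphs on $N$ nodes. By (II), the construction can be carried out in at least $(1-o(1))N^{2t}M_{N-2t}(2\eta N)^k$ ways. Each triple $(G,\phi,\phi')$ arises at most $c^{2k}$ times, since $i_a$ and $i'_a$ are neighbors of $\phi(z_a)$ and $\phi'(z_a)$.

The Bender–Canfield formula [12],

$$M_N\sim e^{(1-c^2)/4}\,\frac{(cN-1)!!}{(c!)^N},$$

gives $M_N\le(cN)^{ct}M_{N-2t}$ for large $N$. Since $2t+k-ct=2$, we obtain

$$\Big\langle\sum_{\phi'}X(G,\phi')\Big\rangle\ge e^{-Ct}N^2.$$

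A graph admits at most $Nc^{t-1}$ embeddings. Therefore

$$\Big\langle\max_{\phi'}X(G,\phi')\Big\rangle\ge e^{-Ct}N,\tag{12}$$

where an empty maximum is zero.

Take the maximizing $\phi'$. Each embedding meets or adjoins at most $(t+k)tc^{t-1}$ embeddings. A greedy selection thus yields $Y$ sealed copies that are pairwise disjoint and nonadjacent, with $\langle Y\rangle\ge2\kappa N$ and $\kappa=e^{-Ct}$.

On all these copies, replace the configuration by a largest ground state of $T$, or on all of them by a smallest one. Neither replacement changes the energy. We obtain sets $S^+$ and $S^-$ that both obey the bound (10), with $|S^+|-|S^-|\ge Y$. Using them as trial states at $\theta_0+\epsilon$ and $\theta_0-\epsilon$ gives

$$J:=\frac{2\mathcal E_{\theta_0}(G)-\mathcal E_{\theta_0+\epsilon}(G)-\mathcal E_{\theta_0-\epsilon}(G)}{\epsilon}\ge Y-\frac{2\theta_0(t+k)}{\epsilon}.\tag{13}$$

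If $Y=0$, this holds by concavity of $\mathcal E$ in $\theta$. For $\epsilon=\epsilon_N$, it follows that $\langle J\rangle\ge(2\kappa-o(1))N$.

It remains to control the fluctuations of $J$. In the pairing model, rematching the four ends of two links changes $\mathcal E_\theta$ by at most $4\theta$, as one sees by removing their nodes from a ground state. A function of the pairing that changes by at most $a$ under each such switching deviates from its mean by $x$ or more with probability at most $2e^{-x^2/(cNa^2)}$ (Theorem 2.19 of Ref. [11]).

Thus $\mathcal E_\theta$ has variance $O(N)$, also after conditioning on simplicity. The standard deviation of $J$ is then $O(\sqrt N/\epsilon_N)=o(N)$, so $J\ge\kappa N$ w.h.p.

Finally, let $S_\pm$ be any ground states at $\theta_0\pm\epsilon_N$. Using them as trial states at $\theta_0$ gives

$$\mathcal E_{\theta_0}\le\mathcal E_{\theta_0\pm\epsilon_N}\pm\epsilon_N|S_\pm|.$$

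Adding these two inequalities yields $|S_+|-|S_-|\ge J$. This proves (III), and (I)–(III) together prove the theorem.

The bimodal capacities of Ref. [2] are easier to treat. Let each node independently have capacity $\Lambda_+<0$ with probability $f_+\in(0,1)$, and capacity $\Lambda_-<-u\sqrt c$ otherwise. Satisfying a poor node costs at least $\Lambda_-^2/2c>u^2/2$, so poor nodes are never satisfied. The problem reduces to minimizing $F$ on the subgraph of rich nodes, with $\theta=u^2/\Lambda_+^2$.

Because $G$ is locally tree-like, w.h.p. each tree $T$ occurs as a number of components of this subgraph proportional to $N$. Every rational in (I) is therefore a jump for every $f_+\in(0,1)$, in both the easy and the hard phase. This is the mechanism of Ref. [5]. The density of these components carries the factor $(1-f_+)^k$ and vanishes as $f_+\to1$. The theorem shows that the jumps in $I_c$ are still present at $f_+=1$.

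In summary, the uniform network has a first-order transition at every rational $u^2/\Lambda^2$ in $I_c$, with a jump at least exponentially small in the denominator. Plotted against the fraction of satisfied nodes, the parameter locks at each of these rationals, much as the rotation number of the circle map does. The proof uses only the monotonicity and supermodularity of the cost, some explicit estimates on trees, and a positive density of empty links. We have not shown that these jumps account for the whole increase of the satisfied fraction. The behavior beyond $I_c$, which for $c=3$ means beyond the double-sat regime, also remains open.

---

[1] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).

[2] C. H. Yeung and K. Y. M. Wong, *Phase Transitions in Transportation Networks with Nonlinearities*, arXiv:0901.0397.

[3] C. H. Yeung and K. Y. M. Wong, *Optimal Location of Sources in Transportation Networks*, arXiv:1001.4060.

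[4] H. Huang, J. Raymond and K. Y. M. Wong, *The network source location problem: ground state energy, entropy and effects of freezing*, arXiv:1209.4134.

[5] R. Bruinsma and G. Aeppli, Phys. Rev. Lett. **50**, 1494 (1983).

[6] J. Salez, J. Combin. Theory B **111**, 249 (2015).

[7] M. Mézard and G. Parisi, Eur. Phys. J. B **20**, 217 (2001); M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[8] A. Coja-Oghlan and W. Perkins, Commun. Math. Phys. **372**, 441 (2019).

[9] B. Bollobás, Proc. Amer. Math. Soc. **83**, 433 (1981).

[10] C. Mavroforakis, M. Mathioudakis and A. Gionis, *Absorbing random-walk centrality: theory and algorithms*, Proc. IEEE ICDM (2015).

[11] N. C. Wormald, *Models of random regular graphs*, in *Surveys in Combinatorics, 1999* (Cambridge University Press), p. 239.

[12] E. A. Bender and E. R. Canfield, J. Combin. Theory A **24**, 296 (1978).
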